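\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\numberwithin{equation}{theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{On uniform nonarchimedean Banach fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Kedlaya's theorem that a uniform Banach algebra over a densely valued nonarchimedean field, if it is a field, is topologized by a multiplicative norm. The proof makes no use of the base field, so it applies to every uniform Banach field. In particular, it shows without tilting that a perfectoid ring which is a field is a perfectoid field.
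\end{abstract}

\maketitle

By the Gel'fand--Mazur theorem, the only complex Banach algebra which is a field is the field of complex numbers. In the nonarchimedean setting, the most one can ask is that a Banach ring which is a field be topologized by an absolute value. Kedlaya showed that this is false without further hypotheses, but true for uniform Banach algebras over a nonarchimedean field with dense value group \cite[Example~2.15, Theorem~3.7]{kedlaya}. Using the tilting correspondence, he deduced that a perfectoid ring which is a field is a perfectoid field \cite[Theorem~4.2]{kedlaya}. His proof constructs a nonzero nonunit as an infinite product of rational functions of growing degree, which are estimated point by point on the Berkovich spectrum.

Here we replace that construction with one observation: after rescaling $x$, one of the two elements
\[
x-1, \qquad \frac{x^2}{x-1}
\]
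is close to $x$ and has an inverse at least twice as large as that of $x$ (Lemma~\ref{L:step}). Iterating this and passing to the limit proves that \emph{every} nondiscrete uniform Banach field is a nonarchimedean field (Theorem~\ref{T:main}). Both of Kedlaya's theorems follow directly (Corollary~\ref{C:algebra} and Theorem~\ref{T:perfectoid}), as does the case of a discretely valued base field, which was left open in \cite[Question~3.1, Remark~3.9]{kedlaya}. The idea of iterating is taken from \cite[Lemma~3.6]{kedlaya} (see Remark~\ref{R:credit}), but the proofs below rely on no result of that paper.

\section{Banach rings and their norms}

This section contains only standard material. Rings are commutative and unital, and the terminology agrees with that of \cite{kedlaya}.

\begin{defn}
A \emph{norm} on a ring $A$ is a function $|\bullet|: A \to [0,\infty)$, vanishing exactly at $0$, such that
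\[
|x-y| \leq \max\{|x|,|y|\}, \qquad |xy| \leq |x|\,|y| \qquad (x,y \in A).
\]
The first inequality implies that $|x-y| = |y|$ whenever $|x| < |y|$. The norm is \emph{multiplicative} if the second inequality is always an equality, and \emph{power-multiplicative} if $|x^k| = |x|^k$ for all $x \in A$ and $k \geq 1$. In either case $|1| = 1$, unless $A = 0$.

A \emph{Banach ring} is a complete topological ring whose topology comes from a norm; it is a \emph{Banach field} if its underlying ring is a field. A \emph{nonarchimedean field} is a Banach field whose topology is not discrete and comes from a multiplicative norm.
\end{defn}

\begin{defn}
A subset $S$ of a Banach ring $A$ is \emph{bounded} if for every neighborhood $U$ of $0$ there is a neighborhood $V$ of $0$ with $VS \subseteq U$. (When $A$ has a topologically nilpotent unit, as it always will below, this is the same as being bounded in norm.) The elements whose powers form a bounded set make up an open subring $A^\circ$, which contains every topologically nilpotent element. The ring $A$ is \emph{uniform} if $A^\circ$ is bounded.
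\end{defn}

We will use uniformity through the usual spectral norm; compare \cite[\S 1.3.2]{bgr} and \cite[\S 2.8]{kedlaya-liu}.

\begin{lemma} \label{L:norm}
Let $A$ be a uniform Banach ring and let $\varpi \in A$ be a topologically nilpotent unit. Then the topology of $A$ comes from a power-multiplicative norm such that
\begin{equation} \label{eq:scale}
|\varpi x| = \tfrac{1}{2} |x| \qquad (x \in A).
\end{equation}
\end{lemma}
\begin{proof}
Since $A^\circ$ is open and bounded, the nested subgroups $\varpi^n A^\circ$ for $n \in \ZZ$ cover $A$ and form a neighborhood basis of $0$. Hence $\|x\| := \inf\{2^{-n}: x \in \varpi^n A^\circ\}$ is a norm which gives the topology of $A$ and satisfies \eqref{eq:scale}. By Fekete's lemma, the limit
\[
|x| := \lim_{k \to \infty} \|x^k\|^{1/k}
\]
exists and is at most $\|x\|$. It is visibly submultiplicative and power-multiplicative, and it satisfies \eqref{eq:scale}. If $r > \max\{|x|,|y|\}$, there is a constant $C$ with $\|x^k\|, \|y^k\| \leq Cr^k$ for all $k \geq 0$. The binomial theorem then gives $\|(x-y)^k\| \leq C^2 r^k$, so $|x-y| \leq r$; this proves the ultrametric inequality.

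Finally, if $|x| < 1$, then $x$ is topologically nilpotent, so $\|x\| \leq 1$. Rescaling by powers of $\varpi$, we get $|x| \leq \|x\| \leq 2|x|$ for all $x$. Thus $|\bullet|$ is a norm giving the same topology as $\|\bullet\|$.
\end{proof}

\section{Uniform Banach fields}

In a nondiscrete Banach field, there are nonzero elements of norm less than $1$, and any of these is a topologically nilpotent unit. By Lemma~\ref{L:norm}, every nondiscrete uniform Banach field therefore fits the following description.

\begin{hypothesis} \label{H:field}
In Lemma~\ref{L:step} and Theorem~\ref{T:main}, let $A$ be a field which is complete for a power-multiplicative norm $|\bullet|$ satisfying \eqref{eq:scale} for some $\varpi \in A$.
\end{hypothesis}

\begin{lemma} \label{L:step}
For every $x \in A^\times$, there exists $y \in A^\times$ such that
\[
|y^{-1}| \geq 2\,|x^{-1}|, \qquad |y-x| \leq \frac{32}{|x^{-1}|}.
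\]
\end{lemma}
\begin{proof}
Neither inequality is affected by multiplying $x$ and $y$ by the same power of $\varpi$, so we may assume that $2 \leq |x^{-1}| < 4$. Then $x \neq 1$, and it is enough to find $y$ with $|y^{-1}| \geq 2|x^{-1}|$ and $|y-x| \leq 8$.

If $|(x-1)^{-1}| \geq 8$, take $y := x-1$. Otherwise, take $y := x^2/(x-1)$, so that
\[
y - x = 1 + (x-1)^{-1}, \qquad y^{-1} = x^{-1} - x^{-2}.
\]
The first identity gives $|y-x| \leq 8$. Since $|x^{-2}| = |x^{-1}|^2 \geq 2|x^{-1}| > |x^{-1}|$, the second gives $|y^{-1}| = |x^{-2}| \geq 2|x^{-1}|$.
\end{proof}

\begin{theorem} \label{T:main}
The norm on $A$ is multiplicative. Consequently, every nondiscrete uniform Banach field is a nonarchimedean field.
\end{theorem}
\begin{proof}
Fix $x \in A^\times$. Starting from $x_0 := x$, apply Lemma~\ref{L:step} repeatedly to obtain $x_1, x_2, \ldots \in A^\times$ with
\[
|x_n^{-1}| \geq 2^n |x^{-1}|, \qquad |x_{n+1} - x_n| \leq \frac{32}{2^n |x^{-1}|}.
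\]
This sequence converges to some $z \in A$ with $|z-x| \leq 32/|x^{-1}|$. If $z$ were invertible, then for large $n$ we would have
\[
|x_n^{-1} - z^{-1}| \leq |x_n^{-1}|\,|z^{-1}|\,|z-x_n| < |x_n^{-1}|
\]
and hence $|x_n^{-1}| = |z^{-1}|$, whereas $|x_n^{-1}| \to \infty$. Since $A$ is a field, it follows that $z = 0$. Therefore
\[
|x|\,|x^{-1}| \leq 32 \qquad (x \in A^\times).
\]
Applying this to $x^k$, taking $k$-th roots, and letting $k \to \infty$, we get $|x|\,|x^{-1}| \leq 1$. Thus for all $x \in A^\times$ and $y \in A$,
\[
|xy| \leq |x|\,|y| \leq |x|\,|x^{-1}|\,|xy| \leq |xy|. \qedhere
\]
\end{proof}

The following is \cite[Theorem~3.7]{kedlaya}, without the hypothesis that $|F^\times|$ be dense in $\RR^+$.

\begin{cor} \label{C:algebra}
Let $F$ be a nonarchimedean field, and let $A$ be a uniform Banach field admitting a continuous homomorphism $F \to A$. Then $A$ is a nonarchimedean field.
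\end{cor}
\begin{proof}
Any element of $F^\times$ of norm less than $1$ maps to a topologically nilpotent unit of $A$. Hence $A$ is nondiscrete and Theorem~\ref{T:main} applies.
\end{proof}

\begin{remark} \label{R:credit}
The closest earlier argument is the proof of \cite[Lemma~3.6]{kedlaya}. There an element $t$ is translated by scalars from $F$ for as long as this enlarges its inverse substantially, and continuity of inversion shows that the process must stop. The first case of Lemma~\ref{L:step} and the limiting argument in Theorem~\ref{T:main} are adapted from that proof; the same pattern is familiar from Ekeland's variational principle \cite{ekeland}. The reduction to the equality $|x|\,|x^{-1}| = 1$ is standard, and appears in \cite[Remark~3.3]{kedlaya}.

What we add is the second case of Lemma~\ref{L:step}. When translation fails to produce a large inverse, that very failure makes $x^2/(x-1)$ close to $x$, so the process never has to stop. In \cite{kedlaya}, the bounds available at the stopping point are instead used to control an infinite product. The poles of its factors must have many distinct absolute values in short intervals, and this is why $|F^\times|$ is assumed to be dense.
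\end{remark}

\begin{remark}
For algebraically closed $F$, Corollary~\ref{C:algebra} also follows from a result in Guennebaud's thesis \cite[Proposition~IV.1]{guennebaud}; we know this work only through the account in \cite[Remark~3.10]{kedlaya}. For discretely valued $F$ we are not aware of an earlier proof, and the restriction on $F$ is retained in later applications such as \cite[\S 2]{dine}.
\end{remark}

\section{Perfectoid fields}

A perfectoid ring need not be an algebra over a densely valued field, which is the reason for tilting in the proof of \cite[Theorem~4.2]{kedlaya}. Theorem~\ref{T:main} requires no base field, so this step can be omitted.

\begin{defn}
Let $p$ be a prime. Following Fontaine \cite{fontaine}, as in \cite[Definition~4.1]{kedlaya}, call a uniform Banach ring $A$ \emph{perfectoid} if it has a topologically nilpotent unit $\varpi$ such that $p \in \varpi^p A^\circ$ and every element of $A^\circ$ has the form $a^p + \varpi^p b$ with $a,b \in A^\circ$. Following Scholze \cite[Definition~3.1]{scholze}, a \emph{perfectoid field} is a nonarchimedean field $K$ of residue characteristic $p$ whose value group is not discrete and for which Frobenius is surjective on $K^\circ/(p)$.
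\end{defn}

\begin{theorem} \label{T:perfectoid}
If the underlying ring of a perfectoid ring $A$ is a field, then $A$ is a perfectoid field.
\end{theorem}
\begin{proof}
Since $A$ is uniform and nondiscrete, it is a nonarchimedean field by Theorem~\ref{T:main}.

The rest is the usual comparison of the two definitions. Fix a multiplicative norm on $A$; its unit ball is $A^\circ$, and $|p| \leq |\varpi|^p < 1$. If the value group were discrete, we could choose $x$ of largest norm less than $1$ and write $x = a^p + \varpi^p b$ with $a,b \in A^\circ$. Since $|x| \geq |\varpi| > |\varpi^p b|$, we would get $|a|^p = |x|$ and so $|x| < |a| < 1$, a contradiction. Finally, by iteration any $x \in A^\circ$ can be written as $\sum_{n \geq 0} \varpi^{np} a_n^p$ with $a_n \in A^\circ$, and this is congruent to $(\sum_{n \geq 0} \varpi^n a_n)^p$ modulo the closed ideal $pA^\circ$.
\end{proof}

\end{document}
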